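# Merging tents: a short proof of Swift's embedding theorem for $c_0^+(\kappa)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swift proved that a metric space admits a coarse Lipschitz embedding into $c_0^+(\kappa)$ if, for every $R$, it has point-finite covers with Lebesgue number $R$ and diameter at most about $CR+D$. We give a short proof with no auxiliary parameters to tune. Each pair of points is separated by a tent function, and tents supported in a common member of a cover are merged by taking their supremum. The proof gives every Lipschitz constant $K>2C$ together with the optimal additive error $D$. It also shows that the coarse Stone property characterizes coarse embeddability into $c_0(\kappa)$.

## 1. The theorem

Let $(X,d)$ be a metric space. Its *density character* is the least cardinality of a dense subset. We write $B(a,r)$ for an open ball and $c_0^+(\kappa)$ for the nonnegative cone of $c_0(\kappa)$, with the supremum norm. A map is *$K$-Lipschitz* if its Lipschitz constant is at most $K$.

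A cover $\mathcal U$ of $X$ is *point-finite* if each point lies in only finitely many members. Its *diameter* is the supremum of the diameters of its members. Its *Lebesgue number* $\mathcal L(\mathcal U)$ is the supremum of those $R\ge0$ for which every set of diameter less than $R$ lies in a member. Swift's modulus, denoted $\Delta_X^{(c)}$ in [S], is

$$
\Delta(R)=\inf\{\operatorname{diam}\mathcal U:\ \mathcal U\text{ is a point-finite cover of }X,\ \mathcal L(\mathcal U)\ge R\}.
$$

### Previous results

Aharoni [Ah] proved that every separable metric space embeds into $c_0^+$ with distortion $6+\varepsilon$. Assouad [As] obtained $3+\varepsilon$, and Pelant [P] obtained the optimal value $3$. For the target $c_0$, Kalton and Lancien [KL] obtained the optimal value $2$.

For nonseparable spaces, Pelant [P] characterized uniform embeddability into $c_0(\kappa)$ by point-finite covers. Swift then proved the following.

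**Swift's theorem** [S, Theorem 3.12]. *Let $X$ have density character $\kappa$, and suppose that $\Delta(R)\le CR+D$ for all $R\ge0$, where $C\ge1$ and $D\ge0$. For any $\lambda>0$, $K>2(C+\lambda)$ and $L>(C+\lambda)D/\lambda$, there is $f\colon X\to c_0^+(\kappa)$ with*

$$
d(x,y)-L\le\|f(x)-f(y)\|\le K\,d(x,y)\qquad(x,y\in X).
$$

*If $D=0$, one can take $L=0$.*

The only proof of this theorem that I know is Swift's. The later papers [HS] and [HJS] quote its consequences for normed spaces without reproving it.

### What is new

The main contribution is the proof in Section 2, which uses no outside results. It gives a stronger statement.

**Theorem 1.** *Let $X$ have density character $\kappa$, and suppose that $\Delta(R)\le CR+D$ for all $R>0$, where $C\ge1$ and $D\ge0$. For every $K>2C$ there is $f\colon X\to c_0^+(\kappa)$ with*

$$
d(x,y)-D\le\|f(x)-f(y)\|\le K\,d(x,y)\qquad(x,y\in X).
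$$

This contains Swift's theorem, including the case $D=L=0$, because his constants satisfy $K>2C$ and $L\ge D$. When $D>0$, his additive error tends to infinity as $K\downarrow 2C$. Here it stays equal to $D$.

Section 4 shows that the error $D$ is optimal and answers a question of Swift about coarse embeddings.

## 2. Proof of Theorem 1

If $X$ is finite, then $\kappa=|X|$ and the isometry $x\mapsto(d(x,a))_{a\in X}$ works. So assume that $X$, and hence $\kappa$, is infinite. Note that $K>2$.

**Step 1. Covers.** We choose point-finite covers $\mathcal U_h$, for all real $h>0$, such that

- **(a)** $\mathcal L(\mathcal U_h)>2h/K$;
- **(b)** $\operatorname{diam}\mathcal U_h<h+D$;
- **(c)** only finitely many different covers occur as $h$ ranges over any compact subset of $(0,\infty)$.

For a given $h$, the hypothesis applied to any $R\in(2h/K,\,h/C)$ gives a cover satisfying (a) and (b). These inequalities are strict, so the same cover works for all nearby $h$. By compactness, finitely many covers suffice for each interval $[2^n,2^{n+1}]$, $n\in\mathbb Z$. Using these for $2^n\le h<2^{n+1}$ gives (c).

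**Step 2. The map.** Fix $o\in X$. For $a\in X$ and $0<h\le 2d(a,o)$, define the *tent*

$$
t_{a,h}(x)=\max\{h-K\,d(x,a),\,0\}.
$$

It vanishes outside $B(a,h/K)$. By (a), this ball lies in some $U\in\mathcal U_h$. Assign the tent to one such $U$. Let $\Gamma$ be the family of sets that receive at least one tent, and put

$$
f_U=\sup\{\text{tents assigned to }U\},\qquad f=(f_U)_{U\in\Gamma}.
$$

Each $f_U$ is nonnegative and vanishes outside $U$.

**Step 3. The map is $K$-Lipschitz into $c_0^+(\kappa)$.** If $t_{a,h}(x)>0$, then $d(x,o)\ge d(a,o)-d(x,a)>h/2-h/K$. Therefore

$$
t_{a,h}(x)\le h<\frac{2K}{K-2}\,d(x,o).\tag{1}
$$

So $f_U$ is finite everywhere. As a supremum of $K$-Lipschitz functions, it is $K$-Lipschitz.

If $f_U(x)>\eta>0$, then (1) shows that $x\in U\in\mathcal U_h$ for some $h$ between $\eta$ and $\frac{2K}{K-2}d(x,o)$. By (c) and point-finiteness, there are only finitely many such $U$. Thus $f$ is a $K$-Lipschitz map into $c_0^+(\Gamma)$.

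Fix a dense set $Q$ of cardinality $\kappa$. Each $f_U$ is continuous and not identically zero, so it is positive at some $q\in Q$. Each $f(q)$ has countable support, so $|\Gamma|\le\kappa$. Adding zero coordinates, we regard $f$ as a map into $c_0^+(\kappa)$.

**Step 4. The lower bound.** We claim that

$$
\|f(x)-f(y)\|\ge h\quad\text{whenever}\quad 0<h\le d(x,y)\ \text{ and }\ \operatorname{diam}\mathcal U_h<d(x,y).\tag{2}
$$

By symmetry, assume $d(x,o)\ge d(y,o)$. Then $h\le 2d(x,o)$, so $t_{x,h}$ is one of our tents. It is assigned to a set $U\in\mathcal U_h$, which contains $x$ and is too small to contain $y$ as well. Hence $f_U(x)\ge h$ and $f_U(y)=0$. This proves (2).

If $d(x,y)>D$, then (b) lets us take $h=d(x,y)-D$ in (2). If $d(x,y)\le D$, the lower bound is trivial. $\blacksquare$

## 3. Comparison with the original proof, and credit

Swift's proof introduces three auxiliary parameters $\lambda$, $t$ and $\varepsilon$. It absorbs $D$ into the linear term by discarding the scales $t^n\le D/\lambda$. A separate lemma [S, Lemma 2.2] reduces each cover to at most $\kappa$ members while preserving its Lebesgue number. The coordinates are then

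$$
K\min\Big\{d(x,X\setminus V),\ \frac{t^n}{2}\Big\},\qquad V=U\setminus B\Big(o,\frac{(C-1+\lambda)t^n}{2}\Big).
$$

For the lower bound, the proof rounds $d(x,y)$ to a scale and checks that a ball about $x$ survives the excision. It then compensates for the losses by taking $K=2t(C+\lambda)/(1-\varepsilon)$.

The proof above works in the opposite order. It starts from a function that already separates $x$ from $y$ by exactly $d(x,y)-D$. The covers only decide which of these functions may share a coordinate, and merging them loses nothing. This has three effects.

- No set is modified, and no distance to a complement has to be estimated or truncated.
- No distance is rounded and no scale is discarded. The three parameters disappear, and the argument is the same for $D=0$ and $D>0$.
- The lemma on reducing covers is replaced by the fact that vectors in $c_0(\Gamma)$ have countable support.

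The individual ingredients are classical. Tent-shaped coordinates go back to the separable theory [Ah, As], and suprema of cones to McShane's extension formula [M]. Indexing coordinates by members of point-finite covers is due to Pelant [P]. The base point, and the choice of the point of a pair farther from it, are retained from Swift, who credits his method to Assouad and Pelant. Letting one Lipschitz function separate a whole group of pairs is also the viewpoint of [KL].

## 4. Two complements

Nothing in this section is needed for Theorem 1. Both complements use the following standard fact (compare [S, Proposition 3.10]).

**Lemma 2.** *Let $f\colon X\to c_0(\Gamma)$ be any map and let $s>0$. There is a point-finite cover $\mathcal W$ of $X$ such that $\operatorname{diam}f(W)\le6s$ for each $W\in\mathcal W$, and every $E\subseteq X$ with $\operatorname{diam}f(E)<s$ lies in a member of $\mathcal W$.*

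*Proof.* Let $Z$ be the set of finitely supported vectors with coordinates in $4s\mathbb Z$, and put $\mathcal W=\{f^{-1}(B(z,3s)):z\in Z\}$. The diameter bound is clear.

Given $u\in c_0(\Gamma)$, rounding its coordinates gives $z\in Z$ with $\|u-z\|\le 2s$. Then $B(u,s)\subseteq B(z,3s)$. Taking $u\in f(E)$ proves the assertion about $E$, and in particular shows that $\mathcal W$ covers $X$.

Finally, fix $u$ and suppose that $u\in B(z,3s)$ with $z\in Z$. Then $z_\gamma=0$ whenever $|u_\gamma|\le s$. At each of the finitely many other coordinates, $z_\gamma$ has at most two possible values. So $\mathcal W$ is point-finite. $\blacksquare$

### Coarse embeddings

A map $f$ is a *coarse embedding* if $\|f(x)-f(y)\|$ is bounded when $d(x,y)$ is bounded, and tends to infinity uniformly as $d(x,y)\to\infty$.

The space $X$ has the *coarse Stone property* if $\Delta(R)<\infty$ for all $R$. This property also appears in [CDV] as large scale weak paracompactness. Swift showed that it is necessary for coarse embeddability into $c_0(\kappa)$, and sufficient for normed spaces. He asked whether $\Delta$ determines coarse embeddability for all metric spaces [S, after Corollary 3.13]. I have not seen the answer recorded.

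**Corollary 3.** *A metric space $X$ coarsely embeds into some $c_0(\Gamma)$ if and only if it has the coarse Stone property. In that case it has a Lipschitz coarse embedding into $c_0^+(\kappa)$, where $\kappa$ is its density character.*

*Proof.* We may assume that $X$ is infinite. Suppose it has the coarse Stone property. For each integer $n\ge1$, choose a point-finite cover $\mathcal V_n$ of finite diameter with $\mathcal L(\mathcal V_n)\ge n$. Put $K=3$ and $\mathcal U_h=\mathcal V_{\lceil h\rceil}$. Then (a) and (c) hold.

Steps 2 and 3 and the proof of (2) use only (a), (c) and $K>2$. They give a $3$-Lipschitz map $f\colon X\to c_0^+(\kappa)$ with

$$
\|f(x)-f(y)\|\ge n\quad\text{whenever}\quad d(x,y)>\max\{n,\operatorname{diam}\mathcal V_n\}.
$$

This is a coarse embedding.

Conversely, let $f\colon X\to c_0(\Gamma)$ be a coarse embedding and let $R\ge0$. Apply Lemma 2 with $s>\sup\{\|f(x)-f(y)\|:d(x,y)\le R\}$. The resulting cover has Lebesgue number at least $R$. Its diameter is finite, because the condition $\|f(x)-f(y)\|\le 6s$ bounds $d(x,y)$. $\blacksquare$

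### Sharpness

**Proposition 4.**

1. *For any $C\ge1$ and $D>0$, the additive error in Theorem 1 cannot be replaced by any $L<D$, however large $K$ is.*
2. *For $C=1$, no $K<2$ works, whatever additive error is allowed.*

*Proof.* (1) We use a theorem of Pelant and Shchepin (see the survey [HJS]). For a sufficiently large set $I$, the space $Y=\ell_\infty(I)$ has a cover of positive Lebesgue number that has no point-finite refinement of positive Lebesgue number. It follows that $Y$ has no point-finite cover with finite diameter and positive Lebesgue number, since a small dilate of such a cover would be such a refinement.

Let $X$ be $Y$ with the metric $d(x,y)=\min\{\|x-y\|,D\}$. The cover $\{X\}$ shows that $\Delta(R)\le D$ for all $R$. Suppose that $f\colon X\to c_0(\Gamma)$ is $K$-Lipschitz and that $\|f(x)-f(y)\|\ge d(x,y)-L$ for all $x,y$, where $L<D$.

Apply Lemma 2 with $0<s<(D-L)/6$. Two points in a common member of $\mathcal W$ satisfy $d(x,y)\le 6s+L<D$, and hence $\|x-y\|<D$. Also, every set of norm diameter less than $s/K$ lies in a member. So $\mathcal W$ is a cover of $Y$ of the kind just excluded.

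(2) Take $X=\mathbb Z$. For $R>0$, the sets of diameter less than $R$ form a point-finite cover, so $\Delta(R)\le R$. Nonnegative vectors satisfy $\|u-v\|\le\max\{\|u\|,\|v\|\}$. Hence a $K$-Lipschitz map $f\colon\mathbb Z\to c_0^+(\Gamma)$ with additive error $L$ satisfies

$$
2n-L\le\|f(n)-f(-n)\|\le\|f(0)\|+Kn\qquad(n\ge1).
$$

Letting $n\to\infty$ gives $K\ge2$. $\blacksquare$

I do not claim that the threshold $2C$ is optimal for each $C>1$.
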